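\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\def\kk{\Bbbk}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\HG{H_{G}}
\def\CG{C_{G}}
\def\RG{R_{G}}
\def\Fl{\mathit{Fl}}
\def\AB{AB}
\def\barAB{\overline{AB}{}}
\def\st{\mathrm{st}}
\def\CC{\mathcal C}
\def\barCC{\overline{\mathcal C}{}}
\def\TT{\mathsf T}
\def\MM{\mathsf M}
\def\ppp{\mathfrak p}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

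\title[Syzygies for arbitrary compact Lie groups]{Syzygies in equivariant cohomology for arbitrary compact Lie groups and fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For compact connected Lie groups and real coefficients, Franz characterized syzygies in equivariant cohomology by the partial exactness of the Atiyah--Bredon sequence. We determine all compact Lie groups and all fields for which this characterization is valid. In characteristic~$0$ it always is. In characteristic~$p$ it is valid if and only if the elements of order~$p$ in a maximal $p$-toral subgroup are central in that subgroup. We then show that after stabilization by a representation, the sequence detects syzygies and computes the Ext modules of equivariant homology for every compact Lie group over every field. No assumption on the number of orbit types is needed.
\end{abstract}

\maketitle

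\section{Introduction}

Finitely generated modules over a polynomial ring~$R$ in $r$~variables can be sorted by how far they admit free resolutions to the right. One says that $M$ is a \emph{$j$-th syzygy} if it fits into an exact sequence $0\to M\to L_{1}\to\dots\to L_{j}$ in which all~$L_{i}$ are finitely generated and free. For $j=1$,~$2$ and~$r$ this means torsion-free, reflexive and free, respectively.

Let $G$ be a compact Lie group, possibly finite or disconnected, and let $\kk$ be a field of characteristic~$p\ge0$. By a \emph{$\kk$-torus} of rank~$b$ we mean a group isomorphic to~$(S^{1})^{b}$ if~$p=0$, and to~$(\Z/p)^{b}$ if~$p>0$. The \emph{rank} of a compact Lie group is the largest rank of a $\kk$-torus in it. By Quillen~\cite{Quillen}, $r=\rank G$ is the Krull dimension of~$\RG=H^{*}(BG;\kk)$. We fix a polynomial subalgebra~$R\subset\RG$, on $r$~generators of even degrees, over which $\RG$ is finite. Whether an $\RG$-module is a $j$-th syzygy over~$R$ does not depend on this choice. For connected~$G$ and~$p=0$ one can take~$R=\RG$.

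Our $G$-spaces are paracompact and have finite-dimensional orbit spaces, see Section~\ref{sec:spaces}. We say that $X$ is \emph{of finite type} if $\HG^{*}(X)$ is finitely generated over~$\RG$, as is the case if $X$ has finite Betti sum. The \emph{orbit filtration}
\begin{equation}
  X_{i}=\{\,x\in X\mid \rank G_{x}\ge r-i\,\}
\end{equation}
leads to the \emph{Atiyah--Bredon sequence}
\begin{equation}
  \label{eq:AB}
  0\to\HG^{*}(X)\to\AB^{0}(X)\to\AB^{1}(X)\to\dots\to\AB^{r}(X)\to0,
\end{equation}
where $\AB^{i}(X)=\HG^{*+i}(X_{i},X_{i-1})$. We call it \emph{$j$-exact} if it is exact up to and including~$\AB^{j-2}(X)$. Thus $2$-exactness is the conclusion of the Chang--Skjelbred lemma.

Allday--Franz--Puppe~\cite{AFP1},~\cite{AFP2} discovered that for tori and~$p=0$ the sequence~\eqref{eq:AB} is $j$-exact precisely if $\HG^{*}(X)$ is a $j$-th syzygy. They also identified the cohomology of the complex~$\AB^{*}(X)$ with the Ext modules of the equivariant homology~$H^{G}_{*}(X)$. Franz~\cite[Thms.~1.3,~1.4]{Franz} proved both statements for compact connected groups, real coefficients and closed invariant subsets of $G$-orbifolds having finitely many infinitesimal orbit types. In characteristic~$p>0$ they are known for tori and $p$-tori~\cite{AFP3}; see~\cite{BLSZ} for another approach to $2$-tori and~\cite{Survey} for a survey. Chaves~\cite{Chaves} has studied how syzygies behave under restriction for certain non-abelian groups, including semidirect products.

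Our first result says exactly how far these theorems extend. For a $\kk$-torus $E\subset G$, let $W_{G}(E)=N_{G}(E)/Z_{G}(E)$ be the quotient of its normalizer by its centralizer; this is a finite group. We call $G$ \emph{non-modular} if the order of~$W_{G}(E)$ is invertible in~$\kk$ for some~$E$ of rank~$r$, and \emph{modular} otherwise.

\begin{theorem}
  \label{thm:A}
  The following are equivalent:
  \begin{enumerate}
  \item $G$ is non-modular.
  \item For every $G$-space~$X$ of finite type and~$0\le i\le r$, the $R$-module $\HG^{*}(X_{i},X_{i-1})$ is zero or Cohen--Macaulay of dimension~$r-i$.
  \item For every such~$X$ and~$j\ge0$, there is an isomorphism of $R$-modules
  \[ H^{j}(\AB^{*}(X))\cong\Ext_{R}^{j}(H^{G}_{*}(X),R). \]
  \item For every such~$X$ and~$1\le j\le r$, the module~$\HG^{*}(X)$ is a $j$-th syzygy if and only if the Atiyah--Bredon sequence is $j$-exact.
  \end{enumerate}
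  If $G$ is modular, then \textup{(2)},~\textup{(3)} and~\textup{(4)} already fail for a compact $G$-manifold with a single orbit type.
\end{theorem}

For~$p=0$ every compact Lie group is non-modular. In this case the theorem removes the assumptions on connectedness, on the embedding into an orbifold and on orbit types from~\cite{Franz}. (The last one is automatic for manifolds, but not for singular spaces~\cite[Sec.~7]{Franz}.) For~$p>0$, the group~$G$ is non-modular if and only if all elements of order~$p$ in a maximal $p$-toral subgroup~$P$ are central in~$P$. This covers connected groups whose Weyl group has order prime to~$p$, the group~$SU(2)$ for~$p=2$, and finite groups with abelian or generalized quaternion Sylow $p$-subgroups. For modular groups the Chang--Skjelbred lemma itself can break down: for~$p\ge5$ there is an action of~$U(p)$ with free equivariant cohomology whose Atiyah--Bredon sequence is not $2$-exact (Example~\ref{ex:Up}).

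Our second result repairs the sequence for all groups. Let $V$ be a unitary representation of~$G$. If~$p>0$, we require that
\begin{equation}
  \label{eq:large}
  \text{every $p$-torus~$E\subset G$ fixes a vector~$v\in V$ with~$\rank G_{v}=\rank E$.}
\end{equation}
Such a~$V$ always exists; for finite~$G$ the regular representation will do. Let $D$ be the unit disc of~$V$ and write $\Sigma X=X\times(D,\partial D)$. Multiplication by the Thom class leaves equivariant cohomology unchanged up to a degree shift, and it maps~$\AB^{*}(X)$ to~$\AB^{*}(\Sigma X)$. Passing to the limit, we get the \emph{stable Atiyah--Bredon sequence}
\begin{equation}
  0\to\HG^{*}(X)\to\AB_{\st}^{0}(X)\to\dots\to\AB_{\st}^{r}(X)\to0,
  \qquad
  \AB_{\st}^{i}(X)=\varinjlim_{m}\AB^{i}(\Sigma^{m}X).
\end{equation}
We also choose an embedding~$G\subset U=U(n)$ and set $\Fl=U/S$, where $S$ is the diagonal $\kk$-torus of rank~$n$.

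\begin{theorem}
  \label{thm:B}
  Let $G$ be any compact Lie group, $\kk$ any field and $X$ a $G$-space of finite type. For all~$j\ge0$ there is an isomorphism of $R$-modules
  \[ H^{j}(\AB_{\st}^{*}(X))\cong\Ext_{R}^{j}(H^{G}_{*}(X),R). \]
  Moreover, the following are equivalent for~$1\le j\le r$:
  \begin{enumerate}
  \item $\HG^{*}(X)$ is a $j$-th syzygy.
  \item The stable Atiyah--Bredon sequence of~$X$ is $j$-exact.
  \item The ordinary Atiyah--Bredon sequence of~$X\times\Fl$ is $j$-exact.
  \end{enumerate}
  The module~$\HG^{*}(X)$ is free over~$R$ if and only if the whole stable sequence is exact. For non-modular~$G$ the map~$\AB^{*}(X)\to\AB_{\st}^{*}(X)$ is a quasi-isomorphism.
\end{theorem}

The price of stabilization is that the terms are no longer finitely generated. For instance, if $G=\Z/p$ and $V$ is a non-trivial character with Euler class~$e$, then the stable sequence of a point is $0\to\RG\to\RG[e^{-1}]\to\RG[e^{-1}]/\RG\to0$. Condition~(3) is a substitute with finitely generated terms.

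Several ideas in the proofs come from earlier work. Passing to~$X\times\Fl$ is Quillen's device~\cite{Quillen}; Cameron~\cite{Cameron} combines it with Duflot's filtration to study the local cohomology of~$\RG$. Our treatment of spaces with isotropy groups of constant rank adapts arguments of Goertsches--Rollenske~\cite{GR} and Franz~\cite[Sec.~5]{Franz}, and it uses Broto--Henn's proof~\cite{BrotoHenn} of Duflot's depth bound~\cite{Duflot}. Once a filtration is known to be Cohen--Macaulay, partial exactness is governed by an algebraic theorem from~\cite{AFP3}. The principle that limits over representation spheres and isotropy filtrations model local cohomology and Cousin complexes goes back to Greenlees, see~\cite{Greenlees95} and, for tori in characteristic~$0$,~\cite{Greenlees26}.

Section~\ref{sec:alg} compares filtered dg~modules with Cousin complexes, and Section~\ref{sec:top} sets up equivariant homology and cohomology. Non-modular groups are studied in Section~\ref{sec:groups} and isotropy groups of constant rank in Section~\ref{sec:constant}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:CM} and Theorem~\ref{thm:B} in Section~\ref{sec:stable}.

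\section{Algebraic preliminaries}
\label{sec:alg}

\subsection{Notation and standing assumptions}

The notation $G$, $\kk$, $p$, $r$, $R$, $U$, $S$ and~$\Fl$ from the introduction remains in force. Cohomology is taken with coefficients in~$\kk$, and all modules are graded. We use the following facts from~\cite{Quillen}: the algebra~$\RG$ is finitely generated; for a closed subgroup~$K\subset G$, the algebra $R_{K}=H^{*}(BK)$ is finite over~$\RG$; and for~$p>0$ there are only finitely many conjugacy classes of $p$-tori in~$G$.

\subsection{Syzygies}

Let $M$ be a finitely generated $R$-module. By the Auslander--Buchsbaum formula, the depth criterion for syzygies~\cite[Prop.~16.33]{BrunsVetter} says that $M$ is a $j$-th syzygy if and only if
\begin{equation}
  \label{eq:syz}
  \dim\Ext_{R}^{i}(M,R)\le r-i-j\qquad\text{for all~$i\ge1$,}
\end{equation}
where $\dim0=-\infty$. Hence a non-empty finite sum of shifted copies of~$M$ is a $j$-th syzygy if and only if $M$ is. Up to a shift, $\Ext_{R}^{i}(M,R)$ is the graded dual of the local cohomology~$H_{\mathfrak m}^{r-i}(M)$. If $M$ is an $\RG$-module, local cohomology does not depend on~$R$. Thus neither does~\eqref{eq:syz}, nor the property of being Cohen--Macaulay of a given dimension.

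\subsection{Filtered dg modules}

Recall that a dg~$R$-module is \emph{semifree} if it has an exhaustive increasing filtration, indexed by~$\mathbb N$, whose subquotients are free with zero differential. Let $M$ be semifree with finitely generated cohomology. Since $R$ is regular, $M$ is homotopy equivalent to a finitely generated semifree module. For the dual~$M^{\vee}=\Hom_{R}(M,R)$ there is a spectral sequence
\begin{equation}
  \label{eq:UCT}
  \Ext_{R}^{*}(H(M),R)\;\Rightarrow\;H(M^{\vee}).
\end{equation}
It shows that $\dim H(M^{\vee})\le\dim H(M)$, and that $H(M^{\vee})$ is Cohen--Macaulay of dimension~$d$ if $H(M)$ is.

Let $R\to I^{0}\to\dots\to I^{r}\to0$ be the minimal graded injective resolution. The module~$I^{i}$ is a sum of shifted graded injective hulls of the~$R/\ppp$, where $\ppp$ runs through the homogeneous primes of height~$i$, see~\cite[Secs.~3.3,~3.6]{BrunsHerzog}. Write $I$ for the total dg~module. The map~$M\to M\otimes_{R}I$ is a quasi-isomorphism. Filtering the target by the submodules~$M\otimes_{R}I^{\ge i}$ gives a spectral sequence whose first page is the \emph{Cousin complex}
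\begin{equation}
  \CC^{i}(M)=H(M\otimes_{R}I^{i})=H(\Hom_{R}(M^{\vee},I^{i}))=\Hom_{R}(H(M^{\vee}),I^{i}).
\end{equation}
It follows that
\begin{equation}
  \label{eq:cousin}
  H^{j}(\CC^{*}(M))=\Ext_{R}^{j}(H(M^{\vee}),R).
\end{equation}
Quasi-isomorphisms induce isomorphisms of Cousin complexes, and homotopic maps induce equal maps.

A \emph{filtered module} is such an~$M$ together with dg~submodules
\[ M=F^{0}\supset F^{1}\supset\dots\supset F^{r+1}=0 \]
such that all quotients~$F^{a}/F^{b}$ are semifree. The first page of the resulting spectral sequence is the complex $\AB^{i}(M)=H^{*+i}(F^{i}/F^{i+1})$. We write $\barAB^{*}(M)$ and~$\barCC^{*}(M)$ for the complexes augmented by~$H(M)$ in position~$-1$.

We call $M$ \emph{admissible} if each~$H(F^{i})$ is annihilated by a homogeneous ideal of height at least~$i$. We call it \emph{Cohen--Macaulay} if each~$\AB^{i}(M)$ is zero or a finitely generated Cohen--Macaulay module of dimension~$r-i$. The second condition implies the first.

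\begin{proposition}
  \label{thm:theta}
  For admissible~$M$ there is a map of complexes
  \[ \theta\colon\barAB^{*}(M)\to\barCC^{*}(M) \]
  that is the identity on~$H(M)$ and natural for filtration-preserving maps. If $M$ is Cohen--Macaulay, then $\theta$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
  Let $\ppp$ be a homogeneous prime of height less than~$i$. Some homogeneous~$f\notin\ppp$ annihilates~$H(F^{i})$, so that $F^{i}[f^{-1}]$ is an acyclic semifree module over~$R[f^{-1}]$. As $f$ acts bijectively on the injective hull of~$R/\ppp$, we see that $F^{i}\otimes_{R}I^{b}$ is acyclic for~$b<i$. The first two arrows in
  \begin{equation}
    F^{i}\longrightarrow F^{i}\otimes_{R}I\longleftarrow F^{i}\otimes_{R}I^{\ge i}\longrightarrow M\otimes_{R}I^{\ge i}
  \end{equation}
  are therefore quasi-isomorphisms. For varying~$i$ this is a natural zigzag of filtered complexes. We define $\theta$ as the induced map between the first pages.

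  Now let $M$ be Cohen--Macaulay and set $Q^{a}=F^{a}/F^{a+1}$. We give $F^{a}$ and~$Q^{a}$ the filtrations induced from~$M$; they are again Cohen--Macaulay. The sequence $0\to F^{a+1}\to F^{a}\to Q^{a}\to0$ induces a short exact sequence of the complexes~$\AB^{*}$. It does so for~$\CC^{*}$ as well. Indeed, the connecting map $H((F^{a+1})^{\vee})\to H((Q^{a})^{\vee})$ vanishes, because its source has dimension less than~$r-a$ while its target is zero or Cohen--Macaulay of dimension~$r-a$. It remains to apply the exact functors~$\Hom_{R}(-,I^{i})$.

  By descending induction on~$a$ and the five lemma, we may thus assume~$M=Q^{a}$. Then $\AB^{*}(M)$ is concentrated in position~$a$, and by~\eqref{eq:cousin} so is the cohomology of~$\CC^{*}(M)$. Both spectral sequences therefore have second page equal to their common abutment~$H(M)$, and $\theta$ induces an isomorphism between these pages. The augmented version follows.
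\end{proof}

\begin{proposition}[Allday--Franz--Puppe]
  \label{thm:partial}
  Let $M$ be a Cohen--Macaulay filtered module. Then $H(M)$ is a $j$-th syzygy if and only if $H^{i}(\barAB^{*}(M))=0$ for all~$i\le j-2$. It is free if and only if $\barAB^{*}(M)$ is exact.
\end{proposition}

\begin{proof}
  The first claim is proved in~\cite[Thm.~3.2]{AFP3} for any complex $0\to N\to K^{0}\to\dots\to K^{r}\to0$ of finitely generated $R$-modules, with $N$ in place of~$H(M)$, under two hypotheses. Each~$K^{i}$ must be zero or Cohen--Macaulay of projective dimension~$i$. Moreover, whenever a localization of the complex at a prime is exact at all but possibly two adjacent positions, it must be exact everywhere. The first hypothesis is our assumption. The second holds because $\barAB^{*}(M)$ and its localizations are first pages of spectral sequences converging to~$0$. For the same reason, exactness at the positions~$i\le r-2$ implies exactness everywhere, which gives the last claim.
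\end{proof}

\section{Equivariant homology and cohomology}
\label{sec:top}

\subsection{Spaces}
\label{sec:spaces}

A \emph{$G$-pair}~$(X,Y)$ consists of a paracompact Hausdorff $G$-space~$X$ and a closed invariant subset~$Y$. We assume that $X/G$ has finite cohomological dimension for sheaves of $\kk$-vector spaces. This holds if $X$ has finite dimension~\cite[App.~A]{Quillen}, in particular for finite-dimensional $G$-CW complexes and for the spaces in~\cite{Franz}. The assumption is inherited by closed invariant subsets. It is also inherited by products with a compact $G$-manifold~$K$, possibly with boundary, because $(X\times K)/G\to X/G$ is proper with fibres of dimension at most~$\dim K$.

We use Alexander--Spanier cohomology, which is taut and satisfies strong excision. We often use the Leray spectral sequence~\cite[\S1]{Quillen}
\begin{equation}
  \label{eq:leray}
  E_{2}^{s,t}=H^{s}(X/G,Y/G;\mathcal H^{t})\;\Rightarrow\;\HG^{s+t}(X,Y),
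\end{equation}
where the stalk of~$\mathcal H^{t}$ at the orbit of~$x$ is~$H^{t}(BG_{x})$.

The orbit filtration of a pair is
\begin{equation}
  X_{i}=Y\cup\{\,x\in X\mid\rank G_{x}\ge r-i\,\}\qquad(-1\le i\le r).
\end{equation}
These sets are closed since, by the slice theorem, the isotropy groups of points near~$x$ are conjugate to subgroups of~$G_{x}$. We prove the positive statements of Theorems~\ref{thm:A} and~\ref{thm:B} for all pairs \emph{of finite type}, meaning that $\HG^{*}(X,Y)$ is finitely generated over~$\RG$. Via one-point compactification this includes cohomology with compact supports.

\subsection{Cochains and equivariant homology}

We take the infinite Stiefel manifold~$EU$ as~$EG$; the Borel construction~$X_{G}$ is then paracompact. Let $\CG^{*}(X,Y)$ be the complex of Alexander--Spanier cochains on~$X_{G}$ whose support is disjoint from~$Y_{G}$. It computes~$\HG^{*}(X,Y)$ and is a left dg~module over $\Lambda=\CG^{*}(\mathrm{pt})$. The support of a cup product lies in the intersection of the supports of the factors. On a product of $G$-spaces with the diagonal action, $\alpha\times\beta$ denotes the cup product of the pull-backs of $\alpha$ and~$\beta$.

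\begin{lemma}
  \label{thm:T}
  Let $A$ be a polynomial algebra on finitely many generators of positive even degrees, and let $A\to\RG$ be a morphism of graded algebras. There is an exact functor~$\TT_{A}$ from dg~$\Lambda$-modules to semifree dg~$A$-modules that preserves sums, shifts and homotopies and admits a natural isomorphism of $A$-modules $H(\TT_{A}M)\cong H(M)$.
\end{lemma}

\begin{proof}
  We follow Stasheff--Halperin~\cite{StasheffHalperin}. Let $C$ be the singular cochain algebra of~$BG$. The cup product $C\otimes C\to C$ extends to an $A_{\infty}$-morphism~\cite[Prop.~4.7]{Munkholm}. Choosing cocycles for the $s$~generators of~$A$ gives a morphism of dg~algebras $A\to C^{\otimes s}$, hence an $A_{\infty}$-morphism $A\to C$ inducing the given map. In other words, there are morphisms of dg~algebras $A\leftarrow\tilde A\to C$, where $\tilde A$ is the cobar-bar resolution of~$A$. Since $\tilde A$ is cofibrant and $C$ is quasi-isomorphic to~$\Lambda$ as a dg~algebra, we may replace $C$ by~$\Lambda$. The two-sided bar construction $\TT_{A}M=B(A,\tilde A,M)$ has the stated properties.
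\end{proof}

We fix such a functor for~$A=R$. For a pair of finite type we obtain the filtered module
\begin{equation}
  \MM(X,Y)=\TT_{R}\CG^{*}(X,Y),\qquad F^{i}=\TT_{R}\CG^{*}(X,X_{i-1}).
\end{equation}
We abbreviate $\AB^{*}(\MM(X,Y))$ to~$\AB^{*}(X,Y)$, and likewise for~$\CC^{*}$. The former is the Atiyah--Bredon complex, with terms $\HG^{*+i}(X_{i},X_{i-1})$. The \emph{equivariant homology} of the pair is
\begin{equation}
  H^{G}_{*}(X,Y)=H(\MM(X,Y)^{\vee}).
\end{equation}
If $R=\RG$, this is the cohomology of the derived $\Lambda$-dual of~$\CG^{*}(X,Y)$. In the setting of~\cite{Franz} it therefore agrees with the equivariant homology used there, see~\cite[Sec.~2.5]{Franz}.

\subsection{The flag manifold}
\label{sec:flag}

Write $(\tilde X,\tilde Y)=(X,Y)\times\Fl$. All isotropy groups in~$\tilde X$ are conjugate in~$U$ to subgroups of~$S$. Because $R_{S}$ is free over~$R_{U}$, the restriction $R_{S}=H_{U}^{*}(\Fl)\to H^{*}(\Fl)$ is onto. We lift a basis~$\{\beta\}$ of~$H^{*}(\Fl)$ to cocycles~$\tilde\beta\in\CG^{*}(\Fl)$. By the Leray--Hirsch theorem,
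\begin{equation}
  \label{eq:LH}
  \lambda\colon\CG^{*}(X,Y)\otimes H^{*}(\Fl)\to\CG^{*}(\tilde X,\tilde Y),\qquad\alpha\otimes\beta\mapsto\alpha\times\tilde\beta
\end{equation}
is a quasi-isomorphism of dg~$\Lambda$-modules. It preserves the filtrations because $\tilde X_{i}\subset X_{i}\times\Fl$.

The group~$G\times S$ acts on~$X\times U$, and each of the two factors acts freely. The two partial quotients are the $G$-space~$\tilde X$ and the $S$-space $(X\times U)/G$. They have the same orbit space, and corresponding orbits have isomorphic isotropy groups. Corresponding invariant pairs have isomorphic equivariant cohomology. This isomorphism is $R_{U}$-linear because the two maps $R_{U}\to H^{*}_{U\times U}(U)$ agree.

\section{Non-modular groups}
\label{sec:groups}

Let $p>0$. A compact Lie group is \emph{$p$-toral} if it is an extension of a finite $p$-group by a torus. Every compact Lie group~$G$ has a $p$-toral subgroup~$P$ into which all $p$-toral subgroups can be conjugated, and $\chi(G/P)$ is prime to~$p$ \cite[Appendix]{JMO}. We call $P$ a \emph{Sylow subgroup}.

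\begin{lemma}
  \label{thm:nonmod}
  For~$p>0$ the following are equivalent:
  \begin{enumerate}
  \item $G$ is non-modular.
  \item Every element of order~$p$ in~$P$ is central in~$P$.
  \item $W_{G}(E)$ has order prime to~$p$ for every $p$-torus~$E\subset G$.
  \end{enumerate}
  In particular, closed subgroups of non-modular groups are non-modular.
\end{lemma}

\begin{proof}
  (2)$\Rightarrow$(3): Condition~(2) passes to all $p$-toral subgroups of~$G$. A Sylow subgroup~$Q$ of~$N_{G}(E)$ contains the normal subgroup~$E$, hence centralizes it. So $|W_{G}(E)|\cdot\chi(Z_{G}(E)/Q)=\chi(N_{G}(E)/Q)$ is prime to~$p$.

  (3)$\Rightarrow$(1) is trivial.

  (1)$\Rightarrow$(2): Assume that (2) fails, and let $E$ be any $p$-torus of rank~$r$; we may take~$E\subset P$. It contains every element of order~$p$ that centralizes it. Hence it is not central in~$P$. If $E$ centralizes the identity component~$T$ of~$P$, set~$Q=P$. Otherwise let $Q$ be the finite $p$-group generated by~$E$ and the $p^{m}$-torsion of~$T$, with $m$ so large that $E$ is not central in~$Q$. In both cases $Z=Z_{Q}(E)$ is a proper subgroup of~$Q$ containing the identity component. Since $\pi_{0}(Q)$ is a finite $p$-group, some~$g\in Q\setminus Z$ normalizes~$Z$. It also normalizes $E=\{z\in Z\mid z^{p}=1\}$ and defines a non-trivial element of $p$-power order in~$W_{G}(E)$. Thus $G$ is modular.
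\end{proof}

\begin{example}
  Let $G$ be connected with maximal torus~$T$ and Weyl group~$W$. If $p$ does not divide~$|W|$, then $P=T$, and $G$ is non-modular. For odd~$p$ the converse holds, because $W$ acts faithfully on the $p$-torsion of~$T$ by Minkowski's lemma. For~$p=2$ the group~$SU(2)$ is non-modular, whereas $SO(3)$ and~$U(2)$ are modular.
\end{example}

We need the following half of Mislin's theorem~\cite{Mislin}. Let $H$ be a closed subgroup of a compact Lie group~$K$. Assume that every finite $p$-subgroup of~$K$ is conjugate into~$H$, and that $g\in H\cdot Z_{K}(Q)$ whenever $g\in K$ and $Q$ is a finite $p$-subgroup with $Q$,~$gQg^{-1}\subset H$. Then the restriction $H^{*}(BK;\F_{p})\to H^{*}(BH;\F_{p})$ is an isomorphism.

\begin{lemma}
  \label{thm:swan}
  Let $p\ge0$, let $K$ be non-modular, and let $E\subset K$ be a $\kk$-torus of maximal rank. All $\kk$-tori of maximal rank in~$K$ are conjugate, and the restriction $H^{*}(BK)\to H^{*}(BN_{K}(E))$ is an isomorphism.
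\end{lemma}

\begin{proof}
  For~$p=0$ this is classical; both rings equal the $N_{K}(E)$-invariants in~$R_{E}$. Let $p>0$, and let $P\supset E$ be a Sylow subgroup of~$K$. By Lemma~\ref{thm:nonmod}, $E$ is the set of all~$g\in P$ with~$g^{p}=1$. This proves the first claim. It also shows $P\subset N=N_{K}(E)$, so that every finite $p$-subgroup of~$K$ is conjugate into~$N$.

  If $Q\subset N$ is a finite $p$-group, then so is~$QE$. It is conjugate into~$P$, hence $Q$ centralizes~$E$. If also~$gQg^{-1}\subset N$, then $E$ and~$g^{-1}Eg$ are $p$-tori of maximal rank in the non-modular group~$Z_{K}(Q)$. So $g^{-1}Eg=zEz^{-1}$ for some~$z\in Z_{K}(Q)$, which means~$gz\in N$. Mislin's theorem applies.
\end{proof}

\section{The constant rank case}
\label{sec:constant}

We start with parameters that suit all $\kk$-tori simultaneously, even if these fall into infinitely many conjugacy classes.

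\begin{lemma}
  \label{thm:parameters}
  There are homogeneous elements~$t_{1}$,~\dots,~$t_{n}\in R_{U}$ of positive degrees with the following property. For every $\kk$-torus~$E\subset U$ of rank~$b$, the module~$R_{E}$ is finitely generated and free over $A_{b}=\kk[t_{1},\dots,t_{b}]$, with a basis in degrees at most~$|t_{1}|+\dots+|t_{b}|$.
\end{lemma}

\begin{proof}
  We may assume that $\kk$ is the prime field. Identify $R_{U}$ with the symmetric polynomials in variables~$x_{1}$,~\dots,~$x_{n}$ of degree~$2$. Choose distinct primes~$q_{1}$,~\dots,~$q_{n}\ge n$ and irreducible polynomials~$f_{i}\in\kk[z]$ of degree~$q_{i}$. Put
  \[
    \ell_{z}=x_{1}+zx_{2}+\dots+z^{n-1}x_{n},\qquad
    t_{i}=\prod_{w}\,\prod_{f_{i}(a)=0}w\cdot\ell_{a}\in R_{U},
  \]
  where $w$ runs through the permutations of the variables and $a$ through the roots of~$f_{i}$ in an algebraic closure~$\bar\kk$.

  After conjugation we have~$E\subset S$. Then $E$ (for~$p>0$) or its rational Lie algebra (for~$p=0$) is a $b$-dimensional subspace~$L\subset\kk^{n}$. The restriction $R_{U}\to R_{E}$ factors through the ring~$\kk[L]$ of polynomials on~$L$, over which $R_{E}$ is free with a finite basis in degrees at most~$b$. If $t_{1}$,~\dots,~$t_{b}$ is a system of parameters for~$\kk[L]$, then $\kk[L]$ is free over~$A_{b}$ with a finite basis in degrees at most~$\sum_{i\le b}(|t_{i}|-2)$, and we are done.

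  So we have to show that the forms $w_{1}\ell_{a_{1}}$,~\dots,~$w_{b}\ell_{a_{b}}$ are linearly independent on~$L\otimes\bar\kk$, for all permutations~$w_{i}$ and all roots~$a_{i}$ of~$f_{i}$. Consider the determinant of $w_{1}\ell_{z_{1}}$,~\dots,~$w_{b}\ell_{z_{b}}$ with respect to a basis of~$L$. This is a polynomial over~$\kk$ of degree less than~$n$ in each~$z_{i}$. It is non-zero because every maximal minor of the basis occurs, up to sign, as a coefficient. The field~$\kk(a_{1},\dots,a_{b})$ has degree~$q_{1}\cdots q_{b}$, so the monomials $a_{1}^{e_{1}}\cdots a_{b}^{e_{b}}$ with~$e_{i}<q_{i}$ are linearly independent. Hence the determinant does not vanish at~$(a_{1},\dots,a_{b})$.
\end{proof}

A non-negatively graded $A_{b}$-module~$M$ is free if and only if its higher Koszul homology vanishes. It then has a basis in degrees at most~$N$ if and only if $M/(t_{1},\dots,t_{b})M$ vanishes above degree~$N$. Therefore, freeness and freeness with a given bound~$N$ are both preserved by direct summands, degreewise products and direct limits.

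\begin{lemma}
  \label{thm:product}
  Let $E\times K\to U$ be a homomorphism of compact Lie groups that is injective on the $\kk$-torus~$E$ of rank~$b$. Let $K$ act on a pair~$(B,B')$, and let $E$ act trivially. Then $H^{*}_{E\times K}(B,B')$ is free over~$A_{b}$. If $H_{K}^{*}(B,B')$ vanishes above degree~$d$, there is a basis in degrees at most $d+|t_{1}|+\dots+|t_{b}|$.
\end{lemma}

\begin{proof}
  The module is $R_{E}\otimes H_{K}^{*}(B,B')$. The element~$t_{i}$ acts on it as $t_{i}|_{E}\otimes1$ plus terms that raise the degree of the second factor. The subspaces $R_{E}\otimes H_{K}^{\ge s}(B,B')$ thus form a filtration by $A_{b}$-submodules. It is finite in each degree, and its subquotients are sums of shifted copies of~$R_{E}$. Now apply Lemma~\ref{thm:parameters}.
\end{proof}

\begin{proposition}
  \label{thm:constant}
  Let $(X,Y)$ be a $G$-pair, not necessarily of finite type, such that all isotropy groups in~$X\setminus Y$ have rank~$b$.
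  \begin{enumerate}
  \item If $G$ is non-modular, then $\HG^{*}(X,Y)$ is free over~$A_{b}$.
  \item If $G=S$, then it has a basis of bounded degrees.
  \end{enumerate}
\end{proposition}

\begin{proof}
  By tautness and excision, $\HG^{*}(X,Y)$ is the direct limit of the modules $\HG^{*}(X,\bar O)=\HG^{*}(X\setminus O,\bar O\setminus O)$, where $O$ runs through the invariant open neighbourhoods of~$Y$. It therefore suffices to consider a closed pair~$(B,B')$ in~$X$ such that all isotropy groups in~$B$ have rank~$b$, provided that our bound in~(2) depends on~$X$ only.

  By Lemma~\ref{thm:swan}, each~$x\in B$ determines a conjugacy class of $\kk$-tori of rank~$b$ in~$G$, namely the class of those contained in~$G_{x}$. By the slice theorem this class is locally constant. So $\HG^{*}(B,B')$ is a product indexed by conjugacy classes, and we may assume $B=G\cdot B^{E}$ for one $\kk$-torus~$E$ of rank~$b$.

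  (1) Write $N=N_{G}(E)$ and~$Z=Z_{G}(E)$. The map $B^{E}/N\to B/G$ is closed and surjective. It is also injective: if $x$ and~$gx$ lie in~$B^{E}$, then $g^{-1}Eg=hEh^{-1}$ for some~$h\in G_{x}$, so that $gh\in N$ and~$ghx=gx$. The inclusion~$B^{E}\subset B$ hence induces a map between the spectral sequences~\eqref{eq:leray} over the same orbit space. On stalks it is the restriction $H^{*}(BG_{x})\to H^{*}(BN_{G_{x}}(E))$, which is bijective by Lemma~\ref{thm:swan}. Consequently,
  \begin{equation}
    \HG^{*}(B,B')=H_{N}^{*}(B^{E},B'^{E})=H_{Z}^{*}(B^{E},B'^{E})^{W_{G}(E)}.
  \end{equation}
  Here we have used that $|W_{G}(E)|$ is invertible in~$\kk$ (Lemma~\ref{thm:nonmod}). For the same reason the right-hand side is a direct summand of~$H_{Z}^{*}(B^{E},B'^{E})$.

  The multiplication $E\times Z\to Z$ is a homomorphism with section~$z\mapsto(1,z)$. It makes $H_{Z}^{*}(B^{E},B'^{E})$ a direct summand of the $R_{U}$-module $H_{E\times Z}^{*}(B^{E},B'^{E})$. The latter is free over~$A_{b}$ by Lemma~\ref{thm:product}.

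  (2) Now $B=B^{E}$. Write $S=E\times K$. The group~$K$ acts on~$B$ freely if~$p>0$, and with finite isotropy groups if~$p=0$. Thus $H_{K}^{*}(B,B')=H^{*}(B/S,B'/S)$ vanishes above the cohomological dimension of~$X/S$. Lemma~\ref{thm:product} gives the required bound.
\end{proof}

\begin{corollary}
  \label{thm:flag-strata}
  For any~$G$ and any $G$-pair~$(X,Y)$, the module $\HG^{*}(\tilde X_{i},\tilde X_{i-1})$ is free over~$A_{r-i}$ with a basis of bounded degrees.
\end{corollary}

\begin{proof}
  By Section~\ref{sec:flag} it is the equivariant cohomology of an $S$-pair to which Proposition~\ref{thm:constant}\,(2) applies with~$b=r-i$.
\end{proof}

\section{Cohen--Macaulay filtrations}
\label{sec:CM}

\subsection{The orbit filtration}

With infinitely many orbit types we cannot appeal to the localization theorem to see that the terms of the Atiyah--Bredon complex are finitely generated. The next argument takes its place.

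\begin{proposition}
  \label{thm:CM}
  Let $(X,Y)$ be a $G$-pair of finite type. Then $\MM(\tilde X,\tilde Y)$ is Cohen--Macaulay. If $G$ is non-modular, then so is $\MM(X,Y)$.
\end{proposition}

\begin{proof}
  Note that $(\tilde X,\tilde Y)$ is of finite type by~\eqref{eq:LH}. In view of Proposition~\ref{thm:constant} and Corollary~\ref{thm:flag-strata}, it is enough to prove the following: if $(X,Y)$ is of finite type and each $\HG^{*}(X_{i},X_{i-1})$ is free over~$A_{r-i}$, then each has a finite basis. For then $\HG^{*}(X_{i},X_{i-1})$ is finitely generated over~$\RG$, hence over~$R$, and its local cohomology is concentrated in degree~$r-i$.

  In this proof we use Lemma~\ref{thm:T} with~$A=A_{r}$. Set $F^{i}=\TT_{A}\CG^{*}(X,X_{i-1})$ and~$Q^{i}=F^{i}/F^{i+1}$. For a semifree dg~$A$-module~$M$ write $M_{b}=M/(t_{1},\dots,t_{b})M$. This construction is exact and preserves quasi-isomorphisms. There are long exact sequences
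  \[
    \cdots\to H(M_{b-1})\xrightarrow{\;t_{b}\;}H(M_{b-1})\to H(M_{b})\to\cdots.
  \]
  Hence if $H(M_{b-1})$ is bounded, or finite-dimensional in each degree, then so is~$H(M_{b})$. Moreover, $H(M_{b})=H(M)/(t_{1},\dots,t_{b})H(M)$ if $H(M)$ is free over~$A_{b}$.

  We first claim that
  \begin{equation}
    \label{eq:bounded}
    H(F^{i}_{b})\ \text{is bounded for~$b\ge r-i$.}
  \end{equation}
  By~\eqref{eq:LH} it suffices to check this for the pair~$(X,X_{i-1})\times\Fl$ instead of~$(X,X_{i-1})$. In the orbit filtration of that pair only isotropy groups of ranks~$b'\le r-i$ contribute. By Corollary~\ref{thm:flag-strata}, the subquotient~$Q$ belonging to~$b'$ is such that $H(Q_{b'})$ is bounded. Hence so is~$H(Q_{b})$, and \eqref{eq:bounded} follows.

  We now argue by induction on~$i$. Suppose that $H(F^{i})$ is finite-dimensional in each degree, as it is for~$i=0$. Put~$b=r-i$ and
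  \[ B=H(Q^{i})/(t_{1},\dots,t_{b})H(Q^{i})=H(Q^{i}_{b}). \]
  By~\eqref{eq:bounded} for~$i$ and~$i+1$, the space~$B$ is bounded. If~$b=0$, then $B=H(F^{r})$ is therefore finite-dimensional. Let~$b>0$. Since $H(F^{i+1}_{b-1})$ is bounded, the map
  \[ H(F^{i}_{b-1})\to H(Q^{i}_{b-1})\cong\kk[t_{b}]\otimes B \]
  is bijective in large degrees. Its source is finite-dimensional in each degree, and each homogeneous part of~$B$ embeds into arbitrarily large degrees of the target. So $B$ is again finite-dimensional, that is, $H(Q^{i})$ has a finite basis. It follows that $H(F^{i+1})$ is finite-dimensional in each degree, which completes the induction.
\end{proof}

\subsection{Modular groups}

\begin{proposition}
  \label{thm:counter}
  If $G$ is modular, then there is a compact $G$-manifold~$X$ with a single orbit type such that $X=X_{0}$ and $\HG^{*}(X)$ has non-zero $R$-torsion.
\end{proposition}

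\begin{proof}
  Let $E$ be a $p$-torus of rank~$r$, and let $g\in N_{G}(E)$ represent an element of order~$p$ in~$W_{G}(E)$. Let $X$ be the mapping torus of the $G$-diffeomorphism $hE\mapsto hgE$ of~$G/E$. All isotropy groups are conjugate to~$E$, so~$X=X_{0}$. There is an exact Mayer--Vietoris sequence of $\RG$-modules
  \[
    R_{E}\xrightarrow{\;g^{*}-1\;}R_{E}\xrightarrow{\;\delta\;}\HG^{*+1}(X).
  \]
  Since $g^{*}-1$ vanishes in degree~$0$, we have~$\delta(1)\ne0$.

  The trace $\tr=\sum_{i=0}^{p-1}(g^{*})^{i}=(g^{*}-1)^{p-1}$ takes values in the kernel of~$\delta$. The automorphism~$g^{*}$ has order~$p$ on the polynomial subalgebra~$\kk[E]\subset R_{E}$ generated by the Chern classes of characters. By the linear independence of field automorphisms, there is a homogeneous~$y\in\kk[E]$ with $f=\tr y\ne0$. The element~$f$ is invariant, is not a zero divisor in~$R_{E}$, and is integral over~$R$. A monic equation for~$f$ of minimal degree therefore has a constant term~$a\in R\setminus\{0\}$, and $a|_{E}=fh$ for some~$h\in R[f]$. As $h$ is invariant, we get $a|_{E}=\tr(yh)$. Thus $a\cdot\delta(1)=0$.
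\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
  If $G$ is non-modular, then (2) holds by Proposition~\ref{thm:CM}. Statement~(3) then follows from Proposition~\ref{thm:theta} and~\eqref{eq:cousin}, and (4) from Proposition~\ref{thm:partial}.

  If $G$ is modular, take $X$ from Proposition~\ref{thm:counter}. The complex~$\AB^{*}(X)$ consists of~$\HG^{*}(X)$ in position~$0$, and the Atiyah--Bredon sequence is exact. Because $\HG^{*}(X)$ has torsion, it is not Cohen--Macaulay of dimension~$r$, not of the form~$\Hom_{R}(N,R)$, and not a first syzygy. So (2),~(3) and~(4) fail.
\end{proof}

In Proposition~\ref{thm:counter} the sequence is exact although $\HG^{*}(X)$ is not a syzygy. The opposite implication can fail, too.

\begin{example}
  \label{ex:Up}
  Let $p\ge5$ and~$G=U(p)$, so that~$r=p$. Let $T$ be the diagonal torus and~$N=N_{G}(T)$. By Jackowski--McClure--Oliver~\cite[Thm.~2.14]{JMO} there is a finite-dimensional $\F_{p}$-acyclic $G$-CW complex~$X$ with finitely many orbit types, all of whose isotropy groups are $p$-stubborn. By Oliver's classification~\cite{Oliver}, the $p$-stubborn subgroups of~$G$ are, up to conjugacy, $T$, $T\rtimes\Z/p$ and the central product of~$S^{1}$ with the Heisenberg group of order~$p^{3}$. Their ranks are $p$,~$p$ and~$2$. Hence~$X_{1}=X_{0}$.

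  The identity component of each isotropy group in~$X_{0}$ is a maximal torus of~$G$, so $X_{0}=G\times_{N}X^{T}$. Since $X^{T}$ is $\F_{p}$-acyclic by Smith theory, we have $\HG^{*}(X_{0})=H^{*}(BN)$. This ring has the cohomology of the symmetric group on $p$~letters as a retract and is therefore non-zero in the odd degree~$2p-3$. On the other hand, $\HG^{*}(X)=\RG$ is a polynomial ring concentrated in even degrees. Thus $\HG^{*}(X)$ is free, but the Chang--Skjelbred sequence
  \[ 0\to\HG^{*}(X)\to\HG^{*}(X_{0})\to\HG^{*+1}(X_{1},X_{0})=0 \]
  is not exact.
\end{example}

\section{Stabilization}
\label{sec:stable}

\subsection{The stable complex}

Fix a unitary representation~$V$, satisfying~\eqref{eq:large} if~$p>0$. To see that one exists, recall that there are finitely many conjugacy classes of $p$-tori and that every closed subgroup is an isotropy group in some representation~\cite[Thm.~0.5.2]{Bredon}. Set
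\[ \Sigma(X,Y)=(X\times D,\;Y\times D\cup X\times\partial D), \]
and choose a Thom cocycle~$\tau\in\CG^{*}(D,\partial D)$. The map
\begin{equation}
  \sigma\colon\CG^{*}(X,Y)\to\CG^{*}(\Sigma(X,Y)),\qquad\alpha\mapsto\alpha\times\tau
\end{equation}
is a $\Lambda$-linear quasi-isomorphism. It preserves the filtrations because $G_{(x,v)}\subset G_{x}$. From now on we shift degrees so that $\sigma$ has degree~$0$, and we define
\begin{equation}
  \barAB_{\st}^{*}(X,Y)=\varinjlim_{m}\barAB^{*}(\Sigma^{m}(X,Y)).
\end{equation}
Its term in position~$-1$ is~$\HG^{*}(X,Y)$.

The following nilpotence lemma is a variant of Quillen's argument in~\cite[\S3]{Quillen}.

\begin{lemma}
  \label{thm:nilpotent}
  Let $(X,Y)$ be a $G$-pair, and let $e$ exceed the cohomological dimension of~$X/G$. Let $(L,L')$ be a pair of compact Hausdorff $G$-spaces. Assume that $\gamma\in\HG^{*}(L,L')$ restricts to zero in~$H_{G_{x}}^{*}(L,L')$ for all~$x\in X\setminus Y$. Then $\alpha\times\gamma^{\times e}=0$ for all~$\alpha\in\HG^{*}(X,Y)$.
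\end{lemma}

\begin{proof}
  For each~$m\ge0$ consider the Leray spectral sequence over~$(X/G,Y/G)$ converging to $\HG^{*}((X,Y)\times(L,L')^{m})$. Its coefficient sheaf has stalks $H_{G_{x}}^{*}((L,L')^{m})$. The product with~$\gamma$ maps the $m$-th spectral sequence to the next one. It vanishes on all stalks outside~$Y/G$, hence on the second page. So it raises the Leray filtration by at least~$1$. This filtration is zero from step~$e$ on.
\end{proof}

\begin{lemma}
  \label{thm:admissible}
  For every $G$-pair~$(X,Y)$ of finite type, $\MM(X,Y)$ is admissible.
\end{lemma}

\begin{proof}
  For~$p=0$ this follows from Proposition~\ref{thm:CM}. Let $p>0$, and let $J\subset R$ be the ideal of elements restricting to zero on all $p$-tori of rank at most~$r-i$. These fall into finitely many conjugacy classes, and their cohomology rings are finite over~$R$. Hence $J$ has height at least~$i$. Apply Lemma~\ref{thm:nilpotent} to the pair~$(X,X_{i-1})\times\Fl$, with $L$ a point and~$L'=\emptyset$. It shows that a power of~$J$ annihilates the equivariant cohomology of this pair. By~\eqref{eq:LH}, the latter contains~$\HG^{*}(X,X_{i-1})$.
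\end{proof}

Proposition~\ref{thm:theta} now gives a map~$\theta$ for each~$\Sigma^{m}(X,Y)$, and these maps commute with~$\sigma$. Since $\sigma$ induces isomorphisms of Cousin complexes, we obtain
\begin{equation}
  \theta_{\st}\colon\barAB_{\st}^{*}(X,Y)\to\barCC^{*}(X,Y).
\end{equation}

\subsection{Comparison with the flag manifold}

The filtration~$(\tilde X_{i})$ differs in general from~$(X_{i}\times\Fl)$. The key point is that this difference disappears after stabilization.

\begin{proposition}
  \label{thm:stable-LH}
  Let~$p>0$. The maps~$\lambda$ from~\eqref{eq:LH} induce an isomorphism of complexes
  \[ \barAB_{\st}^{*}(X,Y)\otimes H^{*}(\Fl)\to\barAB_{\st}^{*}(\tilde X,\tilde Y). \]
\end{proposition}

\begin{proof}
  We identify $\Sigma^{m}(X,Y)\times\Fl$ with~$\Sigma^{m}(\tilde X,\tilde Y)$. The cocycles $\tau\times\tilde\beta$ and~$\tilde\beta\times\tau$ on~$(D,\partial D)\times\Fl$ differ by a relative coboundary~$d\eta$. Multiplication by the cochains~$\eta$ gives a $\Lambda$-linear, filtration-preserving homotopy between $\lambda(\sigma\otimes1)$ and~$\sigma\lambda$. So the map in question is defined.

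  On the $i$-th step of the filtration, $\lambda$ is the composition
  \[
    \CG^{*}(X,X_{i-1})\otimes H^{*}(\Fl)\to\CG^{*}(\tilde X,X_{i-1}\times\Fl)\hookrightarrow\CG^{*}(\tilde X,\tilde X_{i-1}).
  \]
  The first map is a quasi-isomorphism by~\eqref{eq:LH}. The cokernel of the second computes the equivariant cohomology of the pair
  \[ (X',Y')=(X_{i-1}\times\Fl,\;\tilde X_{i-1}). \]
  Let $e$ exceed the cohomological dimension of~$X'/G$, and let $(X'',Y'')$ be the analogous pair for~$\Sigma^{e}(X,Y)$. We claim that
  \begin{equation}
    \label{eq:dies}
    \sigma^{e}\colon\HG^{*}(X',Y')\to\HG^{*}(X'',Y'')\quad\text{is zero.}
  \end{equation}
  Granting this, we apply it to every~$\Sigma^{m}(X,Y)$ and find that the cohomology of the cokernels vanishes in the direct limit. Hence in the limit $\lambda$ is an isomorphism on the cohomology of each step of the filtration. The five lemma gives the same for the subquotients, which proves the proposition.

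  To show~\eqref{eq:dies}, put
  \[ L=\{\,v\in D\mid\rank G_{v}>r-i\,\},\qquad L'=L\cap\partial D, \]
  and let $\gamma\in\HG^{*}(L,L')$ be the restriction of the Thom class. Let $B\subset X''$ be the closed set of all points $(x,v_{1},\dots,v_{e},u)\in X\times D^{e}\times\Fl$ such that the isotropy group of~$(x,v_{1},\dots,v_{e})$ has rank greater than~$r-i$. It contains~$X''\setminus Y''$. By excision, $\HG^{*}(X'',Y'')=\HG^{*}(B,B\cap Y'')$.

  For a point of~$B$ we have $x\in X_{i-1}$, and all~$v_{l}$ lie in~$L$. If the point belongs to~$Y''$, then $x\in Y$, or some~$v_{l}$ lies in~$\partial D$, or the isotropy group of~$(x,u)$ has rank greater than~$r-i$. So we have an inclusion of pairs
  \[ (B,B\cap Y'')\hookrightarrow(X',Y')\times(L,L')^{e}, \]
  and $\sigma^{e}(\alpha)$ is the restriction of~$\alpha\times\gamma^{\times e}$ along it.

  Let $E$ be the isotropy group of a point in~$X'\setminus Y'$. It is a $p$-torus of rank at most~$r-i$. By~\eqref{eq:large} it fixes a vector~$v\notin L$, which after scaling lies in the interior of~$D$. The inclusion $(L,L')\hookrightarrow(D,\partial D)$ factors $E$-equivariantly through~$(D\setminus\{v\},\partial D)$. This pair has no $E$-equivariant cohomology, as radial projection from~$v$ shows. Thus $\gamma$ restricts to zero in~$H_{E}^{*}(L,L')$, and Lemma~\ref{thm:nilpotent} yields $\alpha\times\gamma^{\times e}=0$.
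\end{proof}

\subsection{Partial exactness}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
  Let $(X,Y)$ be a $G$-pair of finite type. We first show that $\theta_{\st}$ is a quasi-isomorphism.

  If $G$ is non-modular, in particular if~$p=0$, then every $\MM(\Sigma^{m}(X,Y))$ is Cohen--Macaulay by Proposition~\ref{thm:CM}. By Proposition~\ref{thm:theta}, $\theta_{\st}$ is a direct limit of quasi-isomorphisms, hence is one itself. Since its composition with $\barAB^{*}(X,Y)\to\barAB_{\st}^{*}(X,Y)$ is the quasi-isomorphism~$\theta$, this also proves the last assertion of the theorem.

  For arbitrary~$G$ and~$p>0$, the naturality of~$\theta$ gives a commutative diagram
  \[
    \begin{tikzcd}
      \barAB_{\st}^{*}(X,Y)\otimes H^{*}(\Fl)\arrow{r}{\lambda}\arrow{d}[swap]{\theta_{\st}\otimes1} & \barAB_{\st}^{*}(\tilde X,\tilde Y)\arrow{d}{\theta_{\st}}\\
      \barCC^{*}(X,Y)\otimes H^{*}(\Fl)\arrow{r}{\lambda} & \barCC^{*}(\tilde X,\tilde Y).
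    \end{tikzcd}
  \]
  The top arrow is an isomorphism by Proposition~\ref{thm:stable-LH}, and the bottom arrow is one by~\eqref{eq:LH}. Every $\MM(\Sigma^{m}(X,Y)\times\Fl)$ is Cohen--Macaulay by Proposition~\ref{thm:CM}, so the right arrow is a quasi-isomorphism as before. Hence so is the left arrow, and therefore $\theta_{\st}$ for~$(X,Y)$.

  Together with~\eqref{eq:cousin}, this proves the Ext formula. In every characteristic it also gives isomorphisms
  \[
    H^{i}(\barAB_{\st}^{*}(X,Y))\otimes H^{*}(\Fl)\cong H^{i}(\barCC^{*}(\tilde X,\tilde Y))\cong H^{i}(\barAB^{*}(\tilde X,\tilde Y))
  \]
  for all~$i\ge-1$, whence (2)$\Leftrightarrow$(3). By Propositions~\ref{thm:CM} and~\ref{thm:partial}, condition~(3) means that $\HG^{*}(\tilde X,\tilde Y)\cong\HG^{*}(X,Y)\otimes H^{*}(\Fl)$ is a $j$-th syzygy. By~\eqref{eq:syz} this is equivalent to~(1). The criterion for freeness follows in the same way from the last part of Proposition~\ref{thm:partial}.
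\end{proof}

\begin{remark}
  Suppose that all isotropy groups in~$X\setminus Y$ have rank at most~$r'<r$. One can then replace $r$ by~$r'$ and $R$ by~$A_{r'}$ in the definition of the orbit filtration and of equivariant homology. The proofs of Proposition~\ref{thm:CM} and Theorem~\ref{thm:B} need no change. The criterion for freeness then extends the characterization of Cohen--Macaulay actions in~\cite{GT} and~\cite[Thm.~A.1]{GHM} to all compact Lie groups and all fields, with the stable sequence in the modular case.
\end{remark}

\end{document}
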